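\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\aff}{\mathfrak{aff}}
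\newcommand{\saff}{\mathfrak{saff}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Simply-transitive hypersurfaces in $\C^3$: an elementary proof]
{An elementary classification of simply-transitive\\
Levi non-degenerate hypersurfaces in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Doubrov, Merker and The, the simply-transitive Levi
non-degenerate hypersurfaces $M^5\subset\C^3$ form six families of tubes and
one non-tubular model. We give a short proof that can be checked by hand. It
uses no curvature tensor and no computer algebra, and it is independent of the
classifications of 5-dimensional Lie algebras, of affinely homogeneous
surfaces, and of multiply-transitive hypersurfaces. The main tool is a
linear-algebraic test for a tube to have only affine symmetries. This test both
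produces the six families and shows that they are simply-transitive.
\end{abstract}

\maketitle

\section{Introduction}

Locally homogeneous real hypersurfaces in $\C^2$ were classified by \'Elie
Cartan \cite{Cartan}. In $\C^3$ the problem was solved in three parts. The Levi
degenerate part is due to Fels and Kaup \cite{FK}. The Levi non-degenerate
models with isotropy of positive dimension were found by Loboda (see the survey
in \cite{Loboda}) and by Doubrov, Medvedev and The \cite{CRhom}. The last part,
where the isotropy algebra vanishes, was treated by Loboda and his coauthors
\cite{KL,Loboda}, and was brought to its final form by Doubrov, Merker and The
\cite{DMT}. The purpose of this article is to give an elementary proof of their
theorem.

Hypersurfaces will be real analytic germs. For $M\subset\C^m$, we write
$\hol(M)$ for the real Lie algebra of {\sl symmetries}, i.e.\ germs of
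holomorphic vector fields whose real-time flows preserve $M$. We call $M$
{\sl simply-transitive} if evaluation $\hol(M)\to T_pM$ at the base point $p$
is an isomorphism.

The {\sl tube} over a hypersurface $\cS\subset\R^m$ is $M_\cS=\cS+i\R^m$. Its
Levi form is the Hermitian extension of the second fundamental form of $\cS$,
and we call $\cS$ {\sl non-degenerate} when this form is non-degenerate. Let
$\aff(\cS)$ be the algebra of real affine vector fields tangent to $\cS$.
Extending these holomorphically, and adding the imaginary translations, gives
$\aff(\cS)\ltimes i\R^m\subset\hol(M_\cS)$.

\subsection{Main result}
On $\C^3$ we use coordinates $z_j=x_j+iy_j$ and $w=u+iv$. The symbol
$\partial_j$ means $\partial_{z_j}$ on $\C^3$ and $\partial_{x_j}$ on $\R^3$.

\begin{theorem}[{\cite[Thm.~1.1]{DMT}}]\label{T:main}
Up to local biholomorphism, the simply-transitive Levi non-degenerate
hypersurfaces $M^5\subset\C^3$ are exactly the following.

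\smallskip\noindent\textbf{(1)} The tubes over the surfaces in
Table~\ref{F:tubes} with $\Delta\neq0$. Here $\hol(M)$ has the basis
$S,T,i\partial_1,i\partial_2,i\partial_w$, and the Levi form is definite if and
only if $\Delta>0$.

\smallskip\noindent\textbf{(2)} The hypersurface
\begin{equation}\label{E:model}
\Im w=|\Im z_2-w\Im z_1|^2,\qquad \Im w>0 .
\end{equation}
It is Levi-indefinite and is not equivalent to a tube. Its symmetry algebra is
isomorphic to $\saff(2,\R)=\fsl(2,\R)\ltimes\R^2$ and has the basis
\begin{equation}\label{E:saff}
H=z_1\partial_1-z_2\partial_2-2w\partial_w,\quad
X=z_1\partial_2+\partial_w,\quad
Y=z_2\partial_1-w^2\partial_w,\quad \partial_1,\quad\partial_2 .
\end{equation}

The only equivalences among these models are those generated by the relations
$\sim$ in the table.
\end{theorem}

\begin{table}[ht]
\footnotesize
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|l|c|}\hline
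&\text{Base }\cS&\text{Base point}&\text{Symmetries }S,\ T&\Delta\\ \hline\hline
\sfT1&\begin{array}{c}u=x_1^\alpha x_2^\beta\\
(\alpha,\beta)\neq(1,1),(1,-1),(-1,1)\\
(\alpha,\beta)\sim(\beta,\alpha)\sim(\frac1\alpha,-\frac\beta\alpha)\end{array}
&(1,1,1)
&\begin{array}{l}z_1\partial_1+\alpha w\partial_w\\
z_2\partial_2+\beta w\partial_w\end{array}
&\alpha\beta(1-\alpha-\beta)\\ \hline
\sfT2&\begin{array}{c}u=(x_1^2+x_2^2)^\alpha\exp(\beta\arctan\frac{x_2}{x_1})\\
(\alpha,\beta)\neq(1,0),\quad(\alpha,\beta)\sim(\alpha,-\beta)\end{array}
&(1,0,1)
&\begin{array}{l}z_1\partial_1+z_2\partial_2+2\alpha w\partial_w\\
z_2\partial_1-z_1\partial_2-\beta w\partial_w\end{array}
&(2\alpha-1)(4\alpha^2+\beta^2)\\ \hline
\sfT3&u=x_1(\alpha\ln x_1+\ln x_2)&(1,1,0)
&\begin{array}{l}z_1\partial_1-\alpha z_2\partial_2+w\partial_w\\
z_2\partial_2+z_1\partial_w\end{array}
&-1-\alpha\\ \hline
\sfT4&\begin{array}{c}(u-x_1x_2+\frac13x_1^3)^2=\alpha(x_2-\frac12x_1^2)^3\\
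\alpha\neq0\end{array}
&(0,\alpha^{-1/3},1)
&\begin{array}{l}z_1\partial_1+2z_2\partial_2+3w\partial_w\\
\partial_1+z_1\partial_2+z_2\partial_w\end{array}
&-1-\frac98\alpha\\ \hline
\sfT5&\begin{array}{c}x_1u=x_2^2+\epsilon x_1^\alpha\\ \alpha\neq0\end{array}
&(1,0,\epsilon)
&\begin{array}{l}z_1\partial_1+\frac\alpha2z_2\partial_2+(\alpha-1)w\partial_w\\
z_1\partial_2+2z_2\partial_w\end{array}
&2\epsilon(\alpha-1)(\alpha-2)\\ \hline
\sfT6&x_1u=x_2^2+\epsilon x_1^2\ln x_1&(1,0,0)
&\begin{array}{l}z_1\partial_1+z_2\partial_2+(\epsilon z_1+w)\partial_w\\
z_1\partial_2+2z_2\partial_w\end{array}
&2\epsilon\\ \hline
\end{array}
\]
\caption{Bases of the simply-transitive tubes, with $\alpha,\beta\in\R$ and
$\epsilon=\pm1$. The last column is the Hessian determinant of $u(x_1,x_2)$ at
the base point. It is always required to be non-zero.}
\label{F:tubes}
\end{table}

\subsection{Approach and relation to earlier work}
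The method of \cite{KL,Loboda} runs through Mubarakzyanov's list of real
5-dimensional Lie algebras. The proof in \cite{DMT} avoids that list, but has
four other substantial ingredients:
\begin{enumerate}[(i)]
\item a formula for the fundamental quartic tensor, combined with the symmetry
bounds for its root types obtained by Cartan-geometric methods in \cite{ILC};
\item the classification of affinely homogeneous surfaces \cite{DKR,EE};
\item the classification of multiply-transitive hypersurfaces \cite{CRhom};
\item computer calculations of the symmetries of those tubes for which (i) is
inconclusive.
\end{enumerate}
None of these is needed here. Besides textbook Lie theory, we quote two
classical facts.
\begin{itemize}
\item[(A)] If $M$ is Levi non-degenerate, then $\dim\hol(M)<\infty$ \cite{CM}.
\item[(B)] (Maschke--Pick--Berwald, see \cite[Ch.~II]{NS}.) A non-degenerate
surface in $\R^3$ lies in a quadric if and only if its cubic form vanishes
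identically. For a graph $u=F_2+F_3+\cdots$, with $F_k$ homogeneous of degree
$k$, vanishing of the cubic form at the origin means that $F_2$ divides $F_3$.
\end{itemize}

The chief simplification is Proposition~\ref{P:test}, which holds in every
dimension. It detects non-affine symmetries of $M_\cS$ through the first
prolongation of the linear part of $\aff(\cS)$. One half of it forbids matrices
of rank one, after which the Jordan form leaves just the six families. The other
half replaces the symmetry calculations. The reduction to tubes in
\S\S\ref{S:NoAb}--\ref{S:Ab} is also shorter. We work with real ideals, and each
unwanted case yields a sixth symmetry directly, without normal forms for the
structure. The model \eqref{E:model} is treated in \S\ref{S:model} by a highest
weight argument.

Several ideas are taken from earlier work. The algebraic description in
\S\ref{S:data} is standard \cite{FK,CRhom}. Three-dimensional abelian ideals
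were used to recognise tubes in \cite{FK,KL,DMT}, and to compare them in
\cite{KL,DMT}. The last two papers also obtain extra symmetries from derivations
of particular algebras. The realization of \eqref{E:model} on pointed lines is
from \cite[\S5]{DMT}. Polynomiality of symmetries was proved for tubes over
cones in \cite[\S4]{FK}; in Proposition~\ref{P:test} any affine symmetry with
invertible linear part takes the place of the dilation. For related results on
polynomial vector fields on tube domains, see \cite{Shimizu}.

\section{Algebraic data of a simply-transitive hypersurface}\label{S:data}

In \S\S\ref{S:data}--\ref{S:Ab}, $M\subset\C^3$ is simply-transitive and Levi
non-degenerate, and $\fg=\hol(M)$. A subscript $\C$ denotes complexification,
and a bar denotes conjugation with respect to $\fg$. We often use Lie's theorem
in the following form: the derived algebra of a solvable algebra acts
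nilpotently on every finite-dimensional module.

The algebra $\fg_\C$ acts transitively near $p$ in $\C^3$. Its isotropy
subalgebra $\ff$ at $p$ has dimension 2, and $\ff\cap\bar\ff=0$ because no
non-zero element of $\fg$ vanishes at $p$. The hyperplane $C=\ff\oplus\bar\ff$
is the complexification of $T_pM\cap iT_pM\subset T_pM\cong\fg$. Write
$C=\ker\theta$ with $\theta\in\fg^*$. Levi non-degeneracy says that the form
$\theta([\cdot,\cdot])$ is non-degenerate on $C$.

A transitive local action is determined by its isotropy subalgebra. Hence:
\begin{itemize}
\item[(R)] If $\fg_\C$ acts holomorphically and transitively on a complex
manifold, with isotropy $\ff$ at a point $o$, then $M$ is equivalent to the germ
of the $\fg$-orbit of $o$.
\end{itemize}

\begin{lem}\label{L:basic}\
\begin{enumerate}[(a)]
\item $C$ contains no non-zero ideal of $\fg_\C$, and abelian ideals of $\fg$
have dimension at most $3$.
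\item If $\fr\subset\fg$ is a $2$-dimensional ideal, then $\ff\cap\fr_\C=0$.
\item A derivation $D$ of $\fg$ with $D\ff\subset\ff$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An ideal inside $C$ lies in the kernel of $\theta([\cdot,\cdot])$. An
abelian ideal meets $C$ in an isotropic subspace, which has dimension at most 2.

(b) If $0\ne f\in\ff\cap\fr_\C$, then $\fr_\C=\langle f,\bar f\rangle\subset C$,
contrary to (a).

(c) The automorphisms $e^{tD}$ preserve $\ff$ and $\fg$. They therefore induce a
local holomorphic flow that fixes $p$, preserves $M$, and acts on $\fg$ by
$e^{tD}$. Its generator is a symmetry vanishing at $p$, so it is zero.
\end{proof}

\section{Cases without a 3-dimensional abelian ideal}\label{S:NoAb}

This section is devoted to the following result.

\begin{theorem}\label{T:NoAb}
If $\fg$ has no $3$-dimensional abelian ideal, then $M$ is equivalent to
\eqref{E:model}.
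\end{theorem}

We keep this hypothesis throughout the section. There are three cases, of which
only the first will survive.

\subsection{A trichotomy}

\begin{lem}\label{L:tri}
One of the following holds:
\begin{enumerate}[(a)]
\item $\fg\cong\saff(2,\R)$;
\item $\fg=\fs\times\fr$, with $\fs$ simple of dimension $3$;
\item $\fg$ has an ideal isomorphic to the $3$-dimensional Heisenberg algebra.
\end{enumerate}
\end{lem}

\begin{proof}
If $\fg$ is not solvable, then $\fg=\fs\ltimes\fr$ with $\fs$ simple of
dimension 3. If $\fs$ acts trivially on $\fr$ we have (b). Otherwise
$\fs=\fsl(\fr)$ acts irreducibly, so $[\fr,\fr]=0$ and we have (a).

Let $\fg$ be solvable, so that $\fd=[\fg,\fg]$ is nilpotent of dimension at
most 4. It suffices to find a 3-dimensional nilpotent ideal, as this cannot be
abelian.

If $\fd$ is abelian, take a maximal abelian subalgebra $\fa\supset\fd$. It is a
self-centralizing ideal, so $\fg/\fa$ is a commutative subalgebra of
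$\fgl(\fa)$. If $\dim\fa\le2$ this gives $\dim\fg\le4$. So $\dim\fa=3$ by
Lemma~\ref{L:basic}(a).

If $\dim\fd=3$, take $\fd$ itself. There remains a non-abelian $\fd$ of
dimension 4, for which $\fd'=[\fd,\fd]$ has dimension 1 or 2. In the first case
$\fg$ acts on $\fd/\fd'\cong\R^3$ through a single operator, and we take the
preimage of an invariant plane. In the second case the lower central series of
$\fd$ has dimensions $4,2,1,0$, and we take the centralizer of $\fd'$ in $\fd$,
which has codimension one in $\fd$.
\end{proof}

\subsection{The equi-affine case}\label{S:saffcase}
Let $\fg=\saff(2,\R)$. By Lemma~\ref{L:basic}(b), $\ff$ projects isomorphically
onto a Borel subalgebra of $\fsl(2,\C)$. So $\ff=\langle h,e\rangle$, where
$[h,e]=2e$ and the linear part of $h$ has eigenvalues $\pm1$. The affine field
$h$ has a unique zero $z\in\C^2$. Since 2 is not an eigenvalue of $\ad h$ on
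translations, $e$ vanishes at $z$ too. Thus $\ff$ is the stabilizer of $z$ and
of a line through $z$.

By (R), $M$ is an orbit of $\saff(2,\R)$ in the space $\C^2\times\C\bbP^1$ of
pointed lines. With the slope $w$ as third coordinate, the action is
\eqref{E:saff}. The hypersurface $\C^2\times\R\bbP^1$ is invariant and
Levi-flat, so $w$ is not real on $M$. The reflection
$(z_1,z_2,w)\mapsto(z_1,-z_2,-w)$ normalizes the action, so we may assume $v>0$.
Put $d=(1,w)$ and $y=(y_1,y_2)$. The function
\[
I=\frac{|y_2-wy_1|^2}{v}=\frac{|\det(d,y)|^2}{\det(\Re d,\Im d)}
\]
is invariant, because the right side is unchanged by rescaling $d$. The set
$I=0$ is $\{y=0\}$, which has dimension 4. So $I$ is a positive constant on $M$,
and a dilation of $(z_1,z_2)$ makes it 1. This is \eqref{E:model}.

The whole of \eqref{E:model} is a single orbit. Indeed, real translations and
$\mathrm{SL}(2,\R)$ move any of its points to the circle $x_1=x_2=0$, $w=i$,
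$|y|=1$, on which $\mathrm{SO}(2)$ is transitive.

\subsection{The product case}
Let $\fg=\fs\times\fr$. By Lemma~\ref{L:basic}(b), $\ff$ is the graph of a
homomorphism $\phi\colon\fb\to\fr_\C$, where $\fb$ is a Borel subalgebra of
$\fs_\C=\fsl(2,\C)$.

Suppose that $\phi$ is not injective. Then it kills $[\fb,\fb]$, so
$[\fb,\fb]\subset\ff$. Choose a non-zero real $h\in\fb\cap\bar\fb$. Then
$[h,\ff]\subset[\fb,\fb]\subset\ff$, and $\ad h$ contradicts
Lemma~\ref{L:basic}(c).

So $\phi$ identifies $\fr$ with a real form of $\fb$. A basis $h,e$ of $\fr$
with $[h,e]=2e$ extends to an $\fsl_2$-triple, which spans a real form
$\fs'\supset\fr$ of $\fsl(2,\C)$. Let $\fs\times\fs'$ act on $\mathrm{SL}(2,\C)$
by left and right multiplication; this action is faithful. The algebra
$\fg_\C=\fs_\C\times\fb$ is transitive, and its isotropy at the identity is the
diagonal copy of $\fb$, which is $\ff$. By (R), $M$ is the
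$(\fs\times\fr)$-orbit of the identity.

Let $\sigma,\sigma'$ be the conjugations defining $\fs,\fs'$. The automorphism
$\sigma\sigma'$ of $\fsl(2,\C)$ lies in $\mathrm{SO}(3,\C)$, so its fixed space
$\{\xi:\sigma\xi=\sigma'\xi\}$ is non-zero. This space is $\sigma$-stable,
whence $\fs\cap\fs'\neq0$. The $(\fs\times\fs')$-orbit of the identity thus has
dimension at most 5, and so has the same germ as $M$. This gives
$\dim\hol(M)\ge6$, a contradiction.

\subsection{The Heisenberg case}
Let $\fn\subset\fg$ be a Heisenberg ideal with centre $\R R$. This centre is an
ideal of $\fg$, so $R\notin C$ and $\fn=V\oplus\R R$ with $V=\fn\cap C$. The
form $\theta([\cdot,\cdot])$ is non-degenerate on $V$. The orthogonal complement
$\fm$ of $V$ in $\fg$ is the normalizer of $V$. Hence
\[
\fg=\fm\oplus V,\qquad[\fm,\fm]\subset\fm,\qquad[\fm,V]\subset V,\qquad
[V,V]=\R R\subset\fm .
\]
Let $\rho$ be the representation of the 2-dimensional algebra
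$\fq=\fm/\R R=\fg/\fn$ on $V$. Then $[h,R]=\operatorname{tr}\rho(h)\,R$ for
$h\in\fm$. We observe:
\begin{itemize}
\item[($*$)] If $T$ spans a 1-dimensional ideal of $\fq$ and $\rho(T)$ is
nilpotent, then $V$ has no $\fq$-invariant line.
\end{itemize}
Indeed, such a line $L$ would satisfy $\rho(T)V\subset L$ and $\rho(T)L=0$. Then
$L$, $R$ and a lift of $T$ to $\fm$ would span a 3-dimensional abelian ideal.

It follows that $\rho(\fq)$ is commutative. Otherwise a generator $T$ of
$[\fq,\fq]$ and the line $\ker\rho(T)$ would violate ($*$).

\smallskip\noindent\underline{(i) $\ff\cap\fn_\C\neq0$.}
This intersection lies in $V_\C$ and meets its conjugate trivially. So it is a
line $\C f$, and $V_\C=\langle f,\bar f\rangle$. Write
$\ff=\langle f,h+c\bar f\rangle$ with $h\in\fm_\C$. From
$[h+c\bar f,f]\in\C f$ we see that $c=0$ and that $f$ is an eigenvector of
$\rho(h)$. It is also an eigenvector of $\rho(\bar h)$, since this operator
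commutes with $\rho(h)$ and is scalar whenever $\rho(h)$ is. As
$\fm_\C=\langle h,\bar h,R\rangle$, both $\C f$ and $\C\bar f$ are
$\fm$-invariant. Therefore
\[
Df=if,\qquad D\bar f=-i\bar f,\qquad D\fm=0
\]
defines a derivation of $\fg$ preserving $\ff$. This contradicts
Lemma~\ref{L:basic}(c).

\smallskip\noindent\underline{(ii) $\ff\cap\fn_\C=0$.}
Each $h\in\fq$ has a unique lift $\tilde h\in\ff$. Its imaginary part $\psi(h)$
lies in $\fn\cap C=V$, and $\psi$ is injective because $\ff\cap\fg=0$. Lifting
preserves brackets, so taking imaginary parts modulo $R$ gives
\[
\psi([h,h'])=\rho(h)\psi(h')-\rho(h')\psi(h).
\]
If $\ker\rho\ne0$, it contains a 1-dimensional ideal $\R T$ of $\fq$. The line
$\R\psi(T)$ is then invariant, contrary to ($*$). So $\fq$ is a 2-dimensional
commutative subalgebra of $\fgl(V)$. It is spanned by the identity $E$ and a
trace-free $K\neq0$. Since $[E,R]=2R$, these have commuting lifts to $\fm$, and
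$\fg=\langle E,K\rangle\ltimes\fn$.

As $\ad E$ is invertible on $\fn$, the element $\tilde E\in E+\fn_\C$ is
conjugate to $E$ under $\exp\fn_\C$. The abelian algebra $\ff$ is therefore
conjugate to the centralizer $\langle E,K\rangle_\C$ of $E$. By (R), $M$ is a
$\fg$-orbit in the complex Heisenberg group, on which $\fn$ acts by left
translations and $E,K$ act by automorphisms. In exponential coordinates
$(z,w)\in V_\C\times\C$, the algebra $\fg$ is spanned by
\[
\partial_w,\qquad \xi\cdot\partial_z+\omega(\xi,z)\partial_w\quad(\xi\in V),
\qquad Kz\cdot\partial_z,\qquad z\cdot\partial_z+2w\partial_w ,
\]
where $\omega$ is an area form on $V$. Write $z=x+iy$. The functions
$v-\omega(x,y)$ and $\omega(y,Ky)\not\equiv0$ have weight 2 under the last field
and are invariant under the others. Some non-trivial linear combination of them
vanishes at $p$, and hence on $M$. The zero set of $\omega(y,Ky)$ lies in a
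union of two real hyperplanes, so it cannot contain $M$. Thus $M$ has an
equation
\[
v=\omega(x,y)+c\,\omega(y,Ky).
\]
The right side is a real quadratic form in $z$, and it becomes Hermitian after a
holomorphic quadratic is added to $w$. So $M$ is a hyperquadric, which is not
simply-transitive. This proves Theorem~\ref{T:NoAb}.

\section{Cases with a 3-dimensional abelian ideal}\label{S:Ab}

The next result reduces the remaining cases to affine geometry.

\begin{theorem}\label{T:Ab}
If $\fg$ has a $3$-dimensional abelian ideal $\fa$, then $M$ is equivalent to a
tube $M_\cS$ with $\hol(M_\cS)=\aff(\cS)\ltimes i\R^3$. In particular,
$\aff(\cS)$ is $2$-dimensional and transitive on $\cS$.
\end{theorem}

If $\ff\cap\fa_\C=0$, we argue as in \cite[Prop.~3.1]{KL}. A basis of $\fa$ is a
commuting holomorphic frame, so there are coordinates centred at $p$ in which
$\fa=i\R^3$. Then $M$ is a tube. Since $\fa$ is an ideal, every element of $\fg$
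has a constant real Jacobian matrix, and the theorem follows.

We now assume $\ff\cap\fa_\C\neq0$ and construct a sixth symmetry.

\subsection{A line or a conic}

\begin{lem}\label{L:conic}
There are a basis $X_1,X_2,X_3$ of $\fa$ and a non-constant holomorphic function
$s$ near $p$ for which one of the following identities of vector fields holds:
\begin{enumerate}[(a)]
\item $X_3=sX_1+isX_2$, with $s(p)\neq0$;
\item $X_3=sX_1+s^2X_2$, with $s(p)\notin\R$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $\ff\cap\fa_\C$ meets its conjugate trivially, so it is a line $\C f$.
Write $\ff=\langle f,B\rangle$. By Lemma~\ref{L:basic}(a),
$C\cap\fa_\C=\langle f,\bar f\rangle$. Hence $B,\bar B$ project to a basis of
$\fq_\C$, where $\fq=\fg/\fa$. We let $\fq_\C$ act on $\fa_\C$ by the bracket.
Then $Bf=\mu f$ for some $\mu\in\C$. Since also $[f,\bar f]=0$, non-degeneracy
forces
\begin{equation}\label{E:moves}
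\bar Bf\notin\langle f,\bar f\rangle .
\end{equation}

The isotropy algebras at points near $p$ are the conjugates of $\ff$. So at each
such point the kernel of evaluation $\fa_\C\to\C^3$ is a line. It depends
holomorphically on the point and sweeps out the local $\fq_\C$-orbit
$\Gamma\subset\bbP(\fa_\C)$ of $[f]$. By \eqref{E:moves}, $\Gamma$ is a curve.
It is parametrized by $t\mapsto[e^{tN}f]$ for any $N\in\fq_\C\setminus\C B$.

Suppose first that $\Gamma$ lies in a projective line $\bbP(U)$. Then
$U=\langle f,\bar Bf\rangle$, and $\bar f\notin U$ by \eqref{E:moves}. So
$U\cap\bar U$ is spanned by a real vector $X_3$, which is independent of $f$.
Define $X_1,X_2\in\fa$ by $f=X_3-(X_1+iX_2)$. These three vectors span
$U+\bar U=\fa_\C$. The points of $\Gamma$ have the form $[X_3-s(X_1+iX_2)]$,
which gives (a).

Suppose now that $\Gamma$ spans $\fa_\C$. If $\fq$ were abelian, $B$ would act
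by $\mu$ on every $e^{t\bar B}f$. Then $B$ and $\bar B$ would be scalar on
$\fa_\C$, contrary to \eqref{E:moves}. So $\fq$ has a real basis $D,N$ with
$[D,N]=N$. The operator $N$ is nilpotent, and $N^2f\neq0$ because $\Gamma$
spans. Rescale $B$ so that $B=D+cN$, and put $f_0=e^{cN}f$. Since
$De^{cN}=e^{cN}B$, the vectors $f_0,Nf_0,N^2f_0$ are eigenvectors of the real
operator $D$, with eigenvalues $\mu,\mu+1,\mu+2$. Taking the trace shows that
$\mu$ is real. After rescaling $f$, the vector $f_0$ is therefore real. Put
\[
X_3=f_0,\qquad X_1=-Nf_0,\qquad X_2=-\tfrac12N^2f_0 .
\]
The points of $\Gamma$ have the form $[e^{sN}f_0]=[X_3-sX_1-s^2X_2]$, and $[f]$
is not a real point. This gives (b).
\end{proof}

\subsection{A sixth symmetry}
In the two cases of Lemma~\ref{L:conic}, consider the holomorphic vector field
\begin{align*}
\text{(a)}\quad Z&=-\frac1sX_1+\frac isX_2
=\frac{X_3-2(\Re s)X_1+2(\Im s)X_2}{|s|^2},\\
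\text{(b)}\quad Z&=iX_1+2isX_2=\frac{X_3-(\Re s)X_1-|s|^2X_2}{\Im s}.
\end{align*}
(It is modelled on the four commuting symmetries of the hypersurfaces of
Winkelmann type in \cite{CRhom}.) At every point $Z$ is a real combination of
$X_1,X_2,X_3$. So it is tangent to $M$, i.e.\ $Z\in\fg$. A basis of $\fg$ frames
$TM$, so the three real coefficients must be constant on $M$. Then $s$ is
constant on the real hypersurface $M$, and hence constant. This contradiction
proves Theorem~\ref{T:Ab}.

\section{The non-tubular model}\label{S:model}

\begin{theorem}\label{T:model}
The hypersurface $M$ given by \eqref{E:model} is Levi-indefinite, its symmetry
algebra is spanned by \eqref{E:saff}, and it is not equivalent to a tube.
\end{theorem}

Let $\fg_0$ be the real span of \eqref{E:saff}. By \S\ref{S:saffcase}, $M$ is a
single $\fg_0$-orbit, so we may work at $p=(0,i,i)$. A defining function is
\[
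\varrho=r^2+v^2y_1^2-v,\qquad\text{where } r=y_2-uy_1 .
\]

\subsection{The Levi form}
In the coordinates $\zeta=(z_1,z_2-i,w-i)$ we have
\[
\varrho=\Im(2\zeta_2-\zeta_3)+(\Im\zeta_1)^2+(\Im\zeta_2)^2
-2\Re\zeta_3\Im\zeta_1+O(|\zeta|^3).
\]
On the complex tangent plane $\zeta_3=2\zeta_2$, the Hermitian part of the
quadratic term is $\frac12(|\zeta_1|^2+|\zeta_2|^2)-2\Im(\zeta_1\bar\zeta_2)$.
It is positive at $(1,0)$ and negative at $(i,1)$, so it is non-degenerate and
indefinite.

\subsection{The symmetry algebra}
Suppose that $\hol(M)\ne\fg_0$. The commuting fields $\partial_1,\partial_2$ are
eigenvectors of $\ad H$ with eigenvalues $-1,1$. By (A) and Lie's theorem they
act nilpotently on $\hol(M)/\fg_0$. Hence
\[
\{Z\in\hol(M):[\partial_1,Z],[\partial_2,Z]\in\fg_0\}
\]
is strictly larger than $\fg_0$. It is a module over
$\langle H,X,Y\rangle\cong\fsl(2,\R)$. By complete reducibility it contains some
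$Z\notin\fg_0$ with $[X,Z]=0$.

Put $Z_j=[\partial_j,Z]\in\fg_0$. From $[X,\partial_2]=0$ and
$[X,\partial_1]=-\partial_2$ we get $[X,Z_2]=0$ and $[X,Z_1]=-Z_2$. The
centralizer of $X$ in $\fg_0$ is $\langle X,\partial_2\rangle$, so
\[
Z_2=aX+b\partial_2,\qquad Z_1=\tfrac a2H+b\partial_1+cX+d\partial_2
\qquad(a,b,c,d\in\R).
\]
The identity $[\partial_1,Z_2]=[\partial_2,Z_1]$ reads
$a\partial_2=-\frac a2\partial_2$, so $a=0$. The holomorphic fields commuting
with $\partial_1,\partial_2,X$ are the complex combinations of $\partial_2$,
$\partial_w$ and $\partial_1+w\partial_2$. After subtracting $dX$ we therefore
have
\[
Z=b(z_1\partial_1+z_2\partial_2)+c(\tfrac12z_1^2\partial_2+z_1\partial_w)
+\lambda\partial_2+\mu\partial_w+\nu(\partial_1+w\partial_2),
\]
with complex constants $\lambda=\lambda_1+i\lambda_2$, $\mu=\mu_1+i\mu_2$,
$\nu=\nu_1+i\nu_2$. Along the flow of $Z$,
\[
\dot y_1=by_1+\nu_2,\qquad\dot v=cy_1+\mu_2,\qquad
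\dot r=br+\lambda_2+\nu_1v-\mu_1y_1 .
\]
So on $M$ the tangency condition $\dot\varrho=0$ becomes
\[
2r\,\big[\lambda_2+\nu_1v-\mu_1y_1\big]
+\big[2bv+2\nu_2v^2y_1+(2vy_1^2-1)(cy_1+\mu_2)\big]=0 .
\]
The functions $v,y_1$ are independent on $M$, and $r=\sqrt{v(1-vy_1^2)}$ is not
rational in them. Both brackets thus vanish as polynomials. Only $\lambda_1$
survives, so $Z\in\fg_0$, a contradiction.

Finally, an abelian subalgebra of $\saff(2,\R)$ has an image of dimension at
most one in $\fsl(2,\R)$. A 3-dimensional one would contain $\R^2$, which is its
own centralizer. So there is none, and $M$ is not equivalent to a tube. This
proves Theorem~\ref{T:model}.

\section{Simply-transitive tubes}\label{S:tubes}

\subsection{A test for non-affine symmetries}
Let $\cS\subset\R^m$ be a non-degenerate hypersurface. We regard vector fields
as maps, so that a holomorphic field $Z$ is a symmetry of $M_\cS$ exactly when
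\begin{equation}\label{E:tangent}
\Re Z(x+iy)\in T_x\cS\qquad\text{for all $x\in\cS$ and all small $y\in\R^m$.}
\end{equation}
A constant field tangent to $\cS$ lies in the kernel of the second fundamental
form, so it is zero. Hence $\aff(\cS)$ maps bijectively onto the algebra
$\fl\subset\fgl(m,\R)$ of its linear parts. The {\sl first prolongation}
$\fl^{(1)}$ is, as usual, the space of symmetric bilinear maps
$Q\colon\R^m\times\R^m\to\R^m$ with $Q(\xi,\cdot)\in\fl$ for all $\xi$.

\begin{prop}\label{P:test}\
\begin{enumerate}[(a)]
\item If $\fl^{(1)}\neq0$, then $M_\cS$ has a symmetry that is not affine.
\item If $\fl^{(1)}=0$ and $\fl$ contains an invertible matrix, then
$\hol(M_\cS)=\aff(\cS)\ltimes i\R^m$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $0\ne Q\in\fl^{(1)}$. There is a real matrix $P$ such that
$x\mapsto Q(\xi,x)+P\xi$ lies in $\aff(\cS)$ for every $\xi\in\R^m$. The field
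$Z(z)=\frac i2Q(z,z)+iPz$ has real part $-Q(y,x)-Py$, so it satisfies
\eqref{E:tangent}.

(b) Let $S\in\aff(\cS)$ have invertible linear part. Then $i\R^m$ is the derived
algebra of the solvable algebra $\R S\ltimes i\R^m$. By (A) and Lie's theorem it
acts nilpotently on $\hol(M_\cS)$. It acts by differentiation, so all symmetries
are polynomial.

An affine symmetry $(A+iB)z+b+ic$ has real part $Ax+b-By$. By \eqref{E:tangent},
$Ax+b$ lies in $\aff(\cS)$, and each constant field $By$ is tangent to $\cS$. So
$B=0$, and the symmetry lies in $\aff(\cS)\ltimes i\R^m$.

If there were a symmetry of degree at least 2, brackets with $i\R^m$ would give
one of degree exactly 2. Write its leading term as $\frac i2Q(z,z)$, with $Q$
complex and symmetric. Its bracket with $i\xi$ is an affine symmetry with linear
part $-Q(\xi,\cdot)$, which must lie in $\fl$. So $Q\in\fl^{(1)}=0$, a
contradiction.
\end{proof}

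\subsection{The six families}\label{S:six}
For $\sfT1,\dots,\sfT6$ in turn, the second derivatives $(u_{11},u_{12},u_{22})$
at the base point are
\begin{gather*}
(\alpha^2-\alpha,\ \alpha\beta,\ \beta^2-\beta),\qquad
(4\alpha^2-2\alpha,\ 2\alpha\beta-\beta,\ \beta^2+2\alpha),\qquad(\alpha,1,-1),\\
(-\tfrac32\alpha^{1/3},\ 1,\ \tfrac34\alpha^{2/3}),\qquad
(\epsilon(\alpha-1)(\alpha-2),\ 0,\ 2),\qquad(\epsilon,0,2).
\end{gather*}
This gives the column $\Delta$ of Table~\ref{F:tubes}, and with it the
conditions for the Levi form to be non-degenerate or definite.

\begin{prop}\label{P:six}
Let $\cS\subset\R^3$ be non-degenerate, with $\aff(\cS)$ transitive of dimension
$2$ and $\fl^{(1)}=0$. Then $\cS$ is affinely equivalent to a surface in
Table~\ref{F:tubes}.
\end{prop}

\begin{proof}
The algebra $\fl_\C$ contains no matrix $\lambda\otimes\xi$ of rank one, since
the real and imaginary parts of $\lambda\otimes\lambda\otimes\xi$ would lie in
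$\fl^{(1)}$. Also, $\cS$ is not part of a plane, a cylinder or a cone.

\smallskip\noindent\underline{(i) $\fl$ is abelian.}
Decompose $\C^3$ into generalized weight spaces of $\fl$.
\begin{itemize}
\item \emph{Three real weights.} Then $\fl$ is a plane of diagonal matrices
$\diag(d_1,d_2,d_3)$. It does not contain $u\partial_u$, so it is given by
$d_3=\alpha d_1+\beta d_2$. This is the algebra of $\sfT1$.
\item \emph{One real and two conjugate weights.} Then $\fl$ is a plane in
$\C\oplus\R$, acting on $(x_1+ix_2,u)$ by multiplication. It does not contain
$u\partial_u$, so it is a graph over $\C$. This is the algebra of $\sfT2$.
\item \emph{Two weights.} They have different multiplicities, so they are real.
Commuting nilpotent $2\times2$ matrices are proportional, so in suitable
coordinates
$\fl\subset\langle x_1\partial_1+u\partial_u,\ x_2\partial_2,\ x_1\partial_u\rangle$.
It contains neither of the last two generators. After rescaling $u$ it contains
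their sum, and is the algebra of $\sfT3$.
\item \emph{One weight.} Then $\fl$ contains a non-zero nilpotent $N$, which has
rank 2 and centralizer $\langle1,N,N^2\rangle$. As $N^2\notin\fl$, we have
$\fl=\langle1+cN^2,N\rangle$. Here $c\neq0$, because $\cS$ is not a cone.
Rescale $N$ so that $c=\epsilon/2$, and choose coordinates with
$N=x_1\partial_2+2x_2\partial_u$. This is the algebra of $\sfT6$.
\end{itemize}
In each case no weight is zero, since otherwise $\fl_\C$ would contain a matrix
of rank one. So some element of $\aff(\cS)$ has a unique zero. By commutativity
all of $\aff(\cS)$ vanishes there, and we take this point as origin. The base
point lies on no invariant plane or line, so it lies respectively in
\[
\{x_1x_2u\ne0\},\qquad\{(x_1^2+x_2^2)u\neq0\},\qquad\{x_1x_2\neq0\},\qquad
\{x_1\ne0\}.
\]
The centralizer of $\fl$ in $\mathrm{GL}(3,\R)$ is transitive on this set. We
may thus move the base point to the one in the table, whose orbit is the listed
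surface.

\smallskip\noindent\underline{(ii) $\fl$ is not abelian.}
Choose a basis $Ax+a$, $Nx+b$ of $\aff(\cS)$ with $[Nx+b,Ax+a]=Nx+b$. This means
\[
AN-NA=N,\qquad(A-1)b=Na .
\]
The matrix $N$ is nilpotent, hence of rank 2. So $A$ preserves the flag
$\ker N\subset\ker N^2$ and has eigenvalues $k,k+1,k+2$ for some $k\in\R$. In a
suitable eigenbasis $e_1,e_2,e_3$,
\[
A=\diag(k,k+1,k+2),\qquad N=x_1\partial_2+2x_2\partial_u .
\]
If $k=-2$, the quadratic field
$x_1^2\partial_1+x_1x_2\partial_2+x_2^2\partial_u$ has partial derivatives
$-A,N,0$, and so $\fl^{(1)}\neq0$. Hence $k\neq-2$.

Move the origin so that $Aa=0$. Then $Na$ lies in both the kernel and the image
of $A-1$, so $Na=0$ and $Ab=b$. Now $a\in\R e_3\cap\ker A=0$. If $k\neq1$, then
$\ker(A-1)=N(\ker A)$, and moving the origin along $\ker A$ makes $b=0$. Two
cases remain.
\begin{itemize}
\item \emph{$b=0$.} The functions $x_1$ and $x_1u-x_2^2$ are killed by $N$ and
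have weights $k$ and $2k+2$ under $A$. As $\cS$ is not planar, $k\neq0$ and
$x_1\neq0$ on $\cS$. Applying $x\mapsto-x$ if necessary, we have $x_1>0$ and
$x_1u-x_2^2=cx_1^\alpha$ on $\cS$, where $\alpha=2+2/k$. As $\cS$ is not a cone,
$c\neq0$. A scaling $(x_2,u)\mapsto(tx_2,t^2u)$ makes $c=\pm1$. This is $\sfT5$,
whose part $x_1>0$ is a single orbit.
\item \emph{$k=1$ and $0\neq b\in\R e_1$.} Rescaling the coordinates gives the
algebra $\langle S,T\rangle$ of $\sfT4$. The polynomials
\[
P_2=x_2-\tfrac12x_1^2,\qquad P_3=u-x_1x_2+\tfrac13x_1^3
\]
are killed by $T$ and have weights 2 and 3 under $S$. As $\cS$ is not a
cylinder, $P_2\neq0$ on $\cS$, and so $P_3^2=\alpha P_2^3$. For $\alpha\ne0$,
the flow of $T$ and the maps $\diag(t,t^2,t^3)$, $t\in\R^\times$, take the base
point to the one in the table.
\end{itemize}

It remains to discard the parameter values excluded in the second column of the
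table. Up to a permutation of coordinates they give the surfaces
\[
u=x_1x_2,\qquad u=x_1^2+x_2^2,\qquad u=x_1x_2-\tfrac13x_1^3,\qquad
x_1u=x_2^2+\epsilon .
\]
Each has a third affine symmetry: respectively $\partial_2+x_1\partial_u$,
$\partial_1+2x_1\partial_u$, $\partial_2+x_1\partial_u$ and
$2x_2\partial_1+u\partial_2$.
\end{proof}

\subsection{Their symmetry algebras}
The next lemma is known from \cite{DKR}. We prove it with a third-order normal
form, in the manner of \cite{EE}.

\begin{lem}\label{L:aff}
Every surface $\cS$ in Table~\ref{F:tubes} has $\aff(\cS)=\langle S,T\rangle$.
\end{lem}

\begin{proof}
We first check that $\cS$ lies in no quadric.
\begin{itemize}
\item $\sfT3$ and $\sfT6$ are not algebraic.
\item $\sfT4$ is an irreducible sextic. Indeed, $x_1,P_2,P_3$ are polynomial
coordinates, and $x_1^6$ has coefficient $\frac19+\frac\alpha8\neq0$ in
$P_3^2-\alpha P_2^3$.
\item For $\sfT5$, put $(x_1,x_2)=(1+x,y)$ and
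$c=\frac\epsilon2(\alpha-1)(\alpha-2)$. Then $F_2=y^2+cx^2$ does not divide
$F_3=-xF_2+\frac13\alpha cx^3$, and (B) applies.
\item Over $\C$, both $\sfT1$ and $\sfT2$ have the form $u=\zeta_1^a\zeta_2^b$
with $ab(1-a-b)\neq0$. (For $\sfT2$, take $\zeta_{1,2}=x_1\pm ix_2$ and
$a=\bar b=\alpha-\frac i2\beta$.) Distinct exponentials are linearly
independent, so a quadratic relation forces two monomials of degree at most 2 to
agree on the surface. The exponent vector of their quotient is proportional to
$(a,b,-1)$, so it has non-zero entries and non-zero sum. One coordinate is then
the product of the other two. These are the excluded parameter values.
\end{itemize}

By (B) and homogeneity, the cubic form is non-zero at the base point. Take
complex affine coordinates $(x,y,u)$ centred there in which $\cS$ is a graph
$u=F$ with $F=xy+O(3)$. Adding multiples of $u$ to $x$ and $y$ removes the terms
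$x^2y$ and $xy^2$. After swapping and rescaling $x,y$,
\[
F=xy-\tfrac13x^3+\kappa y^3+O(4).
\]
Suppose that $0\ne K\in\aff(\cS)_\C$ vanishes at the base point. The terms of
order 1 and 2 in the tangency condition give
\[
K=(\lambda x+cu)\partial_x+(\mu y+du)\partial_y+(\lambda+\mu)u\partial_u .
\]
The coefficients of $xy^2$, $x^2y$ and $x^3$ then give $c=d=0$ and
$\mu=2\lambda$. So $K$ is unique up to scale, and $xF_x+2yF_y=3F$. Hence
$F=xy-\frac13x^3$, which is the Cayley cubic, and $\dim\aff(\cS)_\C=3$.

This rules out the sextic $\sfT4$. Moreover, $\aff(\cS)_\C$ contains the plane
spanned by $\partial_x+x\partial_y+y\partial_u$ and $\partial_y+x\partial_u$,
whose non-zero elements vanish nowhere in $\C^3$. This plane must meet
$\langle S,T\rangle_\C$ non-trivially. But in the other five families $S$ and
$T$ have a common zero. So there is no such $K$.
\end{proof}

\begin{prop}\label{P:five}
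For every surface $\cS$ in Table~\ref{F:tubes} we have
$\hol(M_\cS)=\langle S,T\rangle\ltimes i\R^3$. The only $3$-dimensional abelian
subalgebra of this algebra is $i\R^3$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:aff}, $\fl$ consists of the linear parts of the fields $sS+tT$.
For $\sfT1,\dots,\sfT6$ in turn, their eigenvalues are
\begin{gather*}
(s,\ t,\ \alpha s+\beta t),\qquad(s+it,\ s-it,\ 2\alpha s-\beta t),\qquad
(s,\ s,\ t-\alpha s),\\
(s,\ 2s,\ 3s),\qquad(s,\ \tfrac\alpha2s,\ (\alpha-1)s),\qquad(s,\ s,\ s).
\end{gather*}
In the last four families the linear part of $T$ has rank 2. So $\fl$ always
contains an invertible matrix and no matrix of rank one. In other words:
\begin{itemize}
\item[($**$)] No non-zero subspace $\fk\subset\fl$ annihilates a subspace of
$\R^3$ of dimension $3-\dim\fk$.
\end{itemize}
If $Q\in\fl^{(1)}$, then by symmetry the image of $\xi\mapsto Q(\xi,\cdot)$
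annihilates the kernel of this map. So $Q=0$ by ($**$), and
Proposition~\ref{P:test}(b) gives the first claim. If $\fa$ is a 3-dimensional
abelian subalgebra, its image in $\fl$ annihilates $\fa\cap i\R^3$. By ($**$)
this image is zero.
\end{proof}

\subsection{Conclusion}
Let $M$ be simply-transitive and Levi non-degenerate. By Theorems~\ref{T:NoAb}
and~\ref{T:Ab}, it is equivalent to \eqref{E:model} or to a tube $M_\cS$ with
$\hol(M_\cS)=\aff(\cS)\ltimes i\R^3$. In the second case $\fl^{(1)}=0$ by
Proposition~\ref{P:test}(a), so Proposition~\ref{P:six} places $\cS$ in
Table~\ref{F:tubes}. Conversely, Theorem~\ref{T:model} and
Proposition~\ref{P:five} show that all listed models are simply-transitive with
the stated symmetries, and that \eqref{E:model} is not equivalent to a tube.

It remains to compare the tubes with each other. By Proposition~\ref{P:five}, a
biholomorphism between two of them carries the algebra $i\R^3$ to itself. Its
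Jacobian matrix is therefore constant and real, and the bases are affinely
equivalent (cf.\ \cite[Prop.~4.1]{KL}). In particular, their algebras
$\langle S,T\rangle$ are conjugate.

These algebras are abelian for $\sfT1$, $\sfT2$, $\sfT3$, $\sfT6$, and these
four families differ in the number or the reality of their weights. They are
non-abelian for $\sfT4$ and $\sfT5$, and only for $\sfT5$ do $S$ and $T$ have a
common zero. So the families are disjoint. Within each family the parameters are
recovered as follows.
\begin{itemize}
\item $\sfT1$: the linear relation among the three weights determines
$[\alpha:\beta:-1]$ up to permutation. This is the stated redundancy, and it is
realized by permuting the coordinates.
\item $\sfT2$: the weights are $\chi$, $\bar\chi$ and $a\chi+\bar a\bar\chi$,
where $a=\alpha-\frac i2\beta$. So $a$ is determined up to conjugation, which is
realized by $x_2\mapsto-x_2$.
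\item $\sfT3$: the semisimple elements are the multiples of $S$, and their
eigenvalues $s,s,-\alpha s$ determine $\alpha$.
\item $\sfT4$: an equivalence rescales $T$ and sends $S$ to some $S+cT$. After
composition with the flow of $T$ it fixes $S$, so it is linear and diagonal.
Since it rescales $T$, it equals $\diag(t,t^2,t^3)$. All these maps preserve
$P_3^2/P_2^3=\alpha$.
\item $\sfT5$, $\sfT6$: for $\sfT5$, the matrix $A$ of \S\ref{S:six} is unique
modulo $N$, so its least eigenvalue $k=2/(\alpha-2)$ determines $\alpha$. In
both families the sign of $\Delta$ then determines $\epsilon$.
\end{itemize}
This proves Theorem~\ref{T:main}.

\end{document}
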